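\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\bcg}{\mathsf{bcg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Randomized block conjugate gradient matches\\ every matrix-free preconditioner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

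\begin{abstract}
We prove that randomized block conjugate gradient (block-CG) keeps pace with every preconditioned method that learns about a matrix only through matrix-vector products. Suppose a method spends $q$ adaptive products on a setup stage and $t$ products on a right-hand side, and reaches error $\eps$ on all complex Hermitian matrices with a given positive spectrum. Then block-CG, augmented with an even number $\ell$ of Gaussian vectors, reaches error $\Gamma\eps$ in $t+2q/\ell+2$ passes over the matrix. The factor $\Gamma$ is polynomial in the dimension, the block size, the condition number, the inverse relative eigenvalue gap and the inverse failure probability. The gap dependence disappears if the competing method tolerates a tiny perturbation of the eigenvalues. The proof shows that one scalar quantity, the $\ell$-th root of the minimax residual polynomial error of degree about $\ell$ times the number of passes, bounds block-CG from above and all its competitors from below. The guarantee extends to the whole regularization path.
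\end{abstract}

\section{Introduction}

We study the positive definite systems
\begin{equation}\label{eq:system}
A_\mu x=b,\qquad A_\mu:=A+\mu I,\qquad \mu\ge0,
\end{equation}
when the $d\times d$ matrix $A$ is available only through products with vectors. If the conjugate gradient method (CG) is too slow, a common remedy is to invest some products in learning about $A$, and then to use what was learned to speed up the solve. This takes many forms.

\textit{Low-rank preconditioners.} A sketch of $A$ gives an approximation to its top eigenspace, from which one builds a preconditioner \cite{FTU}.

\textit{Deflation and recycling.} Approximate eigenvectors, often at the bottom of the spectrum, are collected from earlier iterations and projected out of later ones \cite{SYEG,Parks}.

\textit{Nested methods.} A polynomial preconditioner or an inner solver is tuned to the spectrum and applied within an outer iteration.

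\subsection{Implicit preconditioning}

Chen, Huber, Lin and Zaid \cite{CHLZ} proposed skipping the setup altogether. They append a Gaussian matrix $\Omega$ with $\ell$ columns to $b$ and run block-CG \cite{OLeary}. They show that this is at least as good, pass for pass, as preconditioned CG with any $P^{-1}=I+X$ for which the range of $X$ lies in a block Krylov subspace generated by the same $\Omega$. Nystr\"om preconditioners are of this form.

Their argument is an inclusion of subspaces. It says nothing about a method that draws other random vectors, chooses its products adaptively, or uses them in some way not yet invented. Can any such method do substantially better than block-CG?

We show that none can. If any matrix-free method needs $q$ products for its setup and $t$ products per solve, then block-CG needs only
\[
t+\frac{2q}{\ell}+2
\]
passes, up to a polynomial factor in the error (Theorem~\ref{thm:main}). The comparison is made separately for each spectrum, in its own dimension. The competitor may know the eigenvalues and may be entirely sequential. Block-CG knows nothing about the competitor and has no parameter other than $\ell$.

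\subsection{Computational assumptions}

All arithmetic is exact. As in \cite{CHLZ}, block-CG is charged for passes over $A$, where one pass multiplies $A$ by a block of vectors. Competitors are charged for individual products, and their other computation and storage are free. Methods that exploit the entries or the geometry of $A$, such as incomplete factorizations and multigrid, are outside the model.

Our bounds for block-CG hold over both $\R$ and $\C$. The lower bounds use complex matrices. A competitor designed for real matrices is covered if it works when each eigenvalue is repeated twice, as in $A\oplus A$.

\subsection{Notation}

Let $\F$ be $\R$ or $\C$. The matrix $A\in\F^{d\times d}$ is Hermitian with spectrum $\Lambda=(\lambda_1\ge\cdots\ge\lambda_d>0)$ and condition number $\kappa=\lambda_1/\lambda_d$. Norms and distances are Euclidean unless marked, and $\|x\|_A=(x^*Ax)^{1/2}$. A Gaussian matrix has independent standard normal entries in $\F$, normalized by $\EE|g|^2=1$. Throughout, $b\neq0$ is fixed and $\delta\in(0,1)$ is a failure probability.

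\subsection{Organization}

Section~\ref{sec:bg} gives definitions and Section~\ref{sec:main} states the main result. Its two ingredients, a convergence bound and a lower bound, are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:path} treats all $\mu$ at once, and Section~\ref{sec:past} discusses earlier work.

\section{Background}\label{sec:bg}

\subsection{Augmented block-CG}

Let $\K_T(A,B):=\operatorname{range}[B~~AB~\cdots~A^{T-1}B]$. This space is unchanged when $A$ is replaced by $A_\mu$.

\begin{definition}
Let $\Omega\in\F^{d\times\ell}$ be Gaussian. The $T$-th block-CG iterate and its relative error are
\[
\bcg_T(\mu):=\operatorname*{argmin}_{x\in\K_T(A,[b~\Omega])}\|A_\mu^{-1}b-x\|_{A_\mu},
\qquad
\err_T(\mu):=\frac{\|A_\mu^{-1}b-\bcg_T(\mu)\|_{A_\mu}}{\|A_\mu^{-1}b\|_{A_\mu}}.
\]
We write $\err_T:=\err_T(0)$.
\end{definition}

The iterates for all $\mu$ can be computed from $T$ passes over $A$.

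\subsection{Residual polynomials}

The classical bound on the relative error of $k$ steps of CG is
\[
E_k(\Lambda):=\min\Big\{\max_i|p(\lambda_i)| : \deg p\le k,\ p(0)=1\Big\};
\]
see \cite{Greenbaum}. It is nonincreasing in $k$, vanishes for $k\ge d$, and satisfies $E_{2k}\le E_k^2$. It does not see multiplicities, whereas block methods do. We therefore evaluate it on a spectrum whose points are distinct.

\begin{definition}\label{def:sep}
Let $0<\gamma\le\lambda_d$. A list $\Lambda'=(\lambda_1'>\cdots>\lambda_d')$ is a \emph{$\gamma$-separation} of $\Lambda$ if, for all $i$,
\[
\lambda_i'-\lambda_{i+1}'\ge\max\{\gamma,\lambda_i-\lambda_{i+1}\}
\qquad\text{and}\qquad
\lambda_i\le\lambda_i'\le\lambda_i+\lambda_d/d.
\]
We write $K:=\lambda_1/\gamma$ and $\kappa':=\lambda_1'/\lambda_d'$. Note that $\kappa'\le2\kappa\le2K$.
\end{definition}

There are two cases to keep in mind.
\begin{itemize}
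\item[(a)] If all gaps of $\Lambda$ are at least $\gamma$, we may take $\Lambda'=\Lambda$.
\item[(b)] For arbitrary $\Lambda$ and any $\gamma\le\lambda_d/d^2$, we may take $\lambda_i'=\lambda_i+(d-i)\gamma$. The choice $\gamma=\lambda_d/d^2$ gives $K=d^2\kappa$.
\end{itemize}

\subsection{Matrix-free solvers}

A $Q$-query algorithm chooses vectors $v_1,\dots,v_Q$ one at a time and receives their products with an unknown matrix $H$. Each query, and the output, is a Borel function of the inputs, a random seed and the earlier responses. We take these functions to be defined everywhere, so the algorithm can be run on any Hermitian matrix of the right size.

\begin{definition}\label{def:solver}
A \emph{$(q,t)$-solver} is a randomized algorithm with two stages. The setup stage makes at most $q$ queries without seeing the right-hand side. The solve stage receives the full record of the setup and a right-hand side $b$, makes at most $t$ queries, and outputs $x$.

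The solver has \emph{accuracy $\eps$ on $\Lambda'$} if, for every $b$ and every Hermitian $H\in\C^{d\times d}$ with spectrum $\Lambda'$,
\begin{equation}\label{eq:acc}
\|H^{-1}b-x\|_H\le\eps\|H^{-1}b\|_H
\end{equation}
with probability at least $2/3$. A real solver has accuracy $\eps$ on $\Lambda'$ if the same holds for every symmetric $H\in\R^{2d\times2d}$ having each $\lambda_i'$ as a double eigenvalue.
\end{definition}

Identifying $\C^d$ with $\R^{2d}$ preserves norms and turns a Hermitian matrix into a real symmetric matrix with doubled eigenvalues. A real solver is thus also a complex solver with the same $q$, $t$ and $\eps$, so our proofs need only treat the complex case.

Methods assembled from Gaussian vectors, inner products and linear combinations do not depend on the choice of orthonormal basis. For these, \eqref{eq:acc} for one matrix and all $b$ implies \eqref{eq:acc} for all matrices with the same spectrum.

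\section{Our result: block-CG matches every solver}\label{sec:main}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $\Lambda'$ be a $\gamma$-separation of the spectrum of $A$, and suppose some $(q,t)$-solver has accuracy $\eps$ on $\Lambda'$. Let $\ell\ge2$ be even and
\[
T\ge t+2+\lfloor 2q/\ell\rfloor .
\]
Then, with probability at least $1-\delta$,
\[
\err_T\le\Gamma\eps,\qquad \Gamma:=420\,\ell\,d^3K^2\delta^{-5/2}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:solver} below gives $E_{\ell T-1}(\Lambda')^{1/\ell}\le\sqrt{3dK}\,\eps$. Theorem~\ref{thm:upper} below gives
\[
\err_T\le240\,\ell\,(d/\delta)^{5/2}K^{3/2}E_{\ell T-1}(\Lambda')^{1/\ell}
\]
with probability at least $1-\delta$. Finally, $240\sqrt3\le420$.
\end{proof}

In case (a) of Definition~\ref{def:sep}, the competitor has to work only on the exact spectrum of $A$. In case (b), it has to work on one slightly perturbed spectrum, and no assumption on the gaps of $A$ is needed. In both cases block-CG runs on $A$ itself.

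When the competitor converges linearly, $\Gamma$ causes only a logarithmic delay.

\begin{corollary}\label{cor:precond}
Suppose a $q$-query algorithm, given any Hermitian $H\in\C^{d\times d}$ with spectrum $\Lambda'$, returns with probability at least $2/3$ a positive definite $P$ such that $P^{-1/2}HP^{-1/2}$ has condition number at most $\kappa_P$. Let $\ell\ge2$ be even and $T_0:=2+\lfloor2q/\ell\rfloor$. Then for each $T\ge T_0$, with probability at least $1-\delta$,
\[
\err_T\le2\Gamma\exp\left(-\frac{2(T-T_0)}{\sqrt{\kappa_P}}\right).
\]
\end{corollary}

\begin{proof}
Building $P$ and running $t=T-T_0$ steps of preconditioned CG is a $(q,t)$-solver. Its accuracy is $2\exp(-2t/\sqrt{\kappa_P})$ by the Chebyshev bound \cite{Greenbaum}.
\end{proof}

Thus block-CG attains the Chebyshev rate of every preconditioner that can be learned from $q$ products, after a burn-in of $2q/\ell+O(\sqrt{\kappa_P}\log\Gamma)$ passes.

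\begin{remark}
At high accuracy, $\Gamma$ can be traded for a factor of two in the number of passes. Since $E_{2\ell T-1}\le E_{\ell T-1}^2$, the proof of Theorem~\ref{thm:main} also gives $\err_{2T}\le\Gamma^2\eps^2$ with probability at least $1-\delta$. This is at most $\eps$ when $\eps\le\Gamma^{-2}$.
\end{remark}

\subsection{Computational costs}

Block-CG is itself a two-stage method, since the products with $\Omega$ can be done before $b$ is known. Running it for $T$ steps is an $(\ell T,T)$-solver. This lets us determine the best possible tradeoff between the two stages.

\begin{corollary}\label{cor:tradeoff}
Suppose $\Lambda$ is a $\gamma$-separation of itself and $\ell\ge2$ is even. Let $\mathsf{opt}_\ell(\eps)$ be the least value of $t+q/\ell$ over all complex $(q,t)$-solvers with accuracy $\eps$ on $\Lambda$, and let
\[
\mathsf T_\ell(\eps):=\min\{T\ge1:E_{\ell T-1}(\Lambda)\le\eps^\ell\}.
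\]
Then, with $\Gamma$ evaluated at $\delta=1/3$,
\[
\tfrac12\mathsf T_\ell(\Gamma\eps)-1\le\mathsf{opt}_\ell(\eps)\le2\,\mathsf T_\ell(\eps/\Gamma),
\]
and block-CG achieves the upper bound.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:solver} shows that every solver has $\mathsf T_\ell(\Gamma\eps)\le t+2+2q/\ell$. Theorem~\ref{thm:upper} shows that $T=\mathsf T_\ell(\eps/\Gamma)$ steps of block-CG have accuracy $\eps$.
\end{proof}

In words, the optimal cost is about $1/\ell$ times the polynomial degree needed to reach $\eps^\ell$. With several right-hand sides, we can drop the two-stage structure and compare total products.

\begin{corollary}\label{cor:multi}
Suppose a $Q$-query algorithm receives arbitrary $b_1,\dots,b_s$ at once and, for every Hermitian $H\in\C^{d\times d}$ with spectrum $\Lambda'$, satisfies \eqref{eq:acc} for all of them with probability at least $2/3$. Run block-CG on $A$ with starting block $[b_1~\cdots~b_s~\Omega]$ and $\ell=2s$ for $T=\lfloor Q/s\rfloor+2$ passes. This uses at most $3Q+6s$ products, and each system is solved to relative error $\Gamma\eps$ with probability at least $1-\delta$.
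\end{corollary}

\begin{proof}
The bound \eqref{eq:acc} implies a relative residual of at most $\sqrt{\kappa'}\eps$. Since $2(Q+s)\le\ell T-1$, Theorem~\ref{thm:lower} gives $E_{\ell T-1}(\Lambda')\le\frac32(d\kappa'\eps^2)^s\le(3dK\eps^2)^s$. Now apply Theorem~\ref{thm:upper} to each $b_i$; enlarging the starting block cannot increase the error.
\end{proof}

\section{Probabilistic bounds}\label{sec:upper}

Our convergence bound applies to every spectrum and block size.

\begin{theorem}\label{thm:upper}
Let $\Lambda'$ be a $\gamma$-separation of the spectrum of $A$, and let $\ell,T\ge1$. With probability at least $1-\delta$,
\begin{equation}\label{eq:dist}
\frac{\dist\big(A^{-1}b,\K_T(A,[b~\Omega])\big)}{\|A^{-1}b\|}
\le240\,\ell\,(d/\delta)^{5/2}K\,E_{\ell T-1}(\Lambda')^{1/\ell},
\end{equation}
and consequently
\[
\err_T\le\Gamma_0\,E_{\ell T-1}(\Lambda')^{1/\ell},
\qquad \Gamma_0:=240\,\ell\,(d/\delta)^{5/2}K^{3/2}.
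\]
\end{theorem}

For comparison with Corollary~\ref{cor:tradeoff}, it matters that $\Gamma_0$ does not grow with $T$.

\begin{remark}
The theorem would be false with $\Lambda$ in place of $\Lambda'$. Let $A$ have $N$ distinct eigenvalues, each of multiplicity greater than $\ell$, and let $b$ have a nonzero component in each eigenspace. Almost surely, none of these components lies in the span of the corresponding components of $\Omega$. Hence $\err_T>0$ for $T<N$, although $E_{\ell T-1}(\Lambda)=0$ once $\ell T>N$.
\end{remark}

The proof has two steps. We first show that \emph{any} starting block yields a fast solution for \emph{some} right-hand side in its range. We then use randomness to transfer this to the given $b$.

\subsection{A deterministic bound}

We need a nearly optimal polynomial whose roots are eigenvalues of $A$. The following lemma is proved in Appendix~\ref{app} by a Fekete point argument.

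\begin{lemma}\label{lem:fekete}
For each $k\ge0$ there is a set $S\subseteq\{1,\dots,d\}$ of size $\min\{k,d\}$ such that $\rho(z):=\prod_{j\in S}(1-z/\lambda_j)$ satisfies
\[
|\rho(z)|\le e^2d\,E_k(\Lambda')
\qquad\text{whenever } i\notin S,\ z\in\C,\ |z-\lambda_i|\le\gamma/d .
\]
\end{lemma}

\begin{proposition}\label{prop:det}
For every $G\in\F^{d\times\ell}$ there are $c_0,\dots,c_{T-1}\in\F^\ell$ with $\|c_0\|=1$ and
\[
\Big\|\sum_{j=0}^{T-1}A^jGc_j\Big\|\le15\,d^2K\,\|G\|\,E_{\ell T-1}(\Lambda')^{1/\ell}.
\]
\end{proposition}

\begin{proof}
Write $E:=E_{\ell T-1}(\Lambda')$. Let $m$ be the minimum of the left side subject to $\|c_0\|=1$. We may assume $m>0$. Then $\sum_jA^jGc_j\mapsto c_0$ is a well-defined linear map on $\K_T(A,G)$ with norm $1/m$. Extending it by zero on the orthogonal complement gives $Y\in\F^{d\times\ell}$ with
\begin{equation}\label{eq:witness}
\|Y\|=1/m,\qquad Y^*G=I,\qquad Y^*A^jG=0\quad(1\le j<T).
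\end{equation}
Consider the scalar rational function
\[
f(z):=\det\big(Y^*A(A-zI)^{-1}G\big).
\]
It has three properties.
\begin{itemize}
\item[(i)] By \eqref{eq:witness}, $f(0)=1$.
\item[(ii)] For large $|z|$, the matrix inside the determinant is $-\sum_{j\ge1}z^{-j}Y^*A^jG$, which is $O(|z|^{-T})$ by \eqref{eq:witness}. Hence $f(z)=O(|z|^{-\ell T})$.
\item[(iii)] By the Cauchy--Binet formula in an eigenbasis of $A$, the function $f$ is a linear combination of the products $\prod_{i\in J}\lambda_i/(\lambda_i-z)$ over index sets $J$ of size $\ell$.
\end{itemize}
Take $S$ and $\rho$ from Lemma~\ref{lem:fekete} with $k=\ell T-1$, and put $F(z):=\rho(z)f(z)/z$. By (ii), $F(z)=O(|z|^{-2})$, so its residues sum to zero. By (i), its residue at $0$ is $1$. By (iii), its other poles lie in $\{\lambda_i:i\notin S\}$.

Let $r:=\gamma/(2d^2)$ and form the union of the open discs of radius $r$ about all eigenvalues of $A$. Let $D$ consist of those connected components that contain some $\lambda_i$ with $i\notin S$. Each component has diameter at most $2rd=\gamma/d$, and $\partial D$ has length at most $2\pi rd$. Every $z\in\partial D$ is at distance at least $r$ from the spectrum. So on $\partial D$,
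\[
|z|\ge\frac{\lambda_d}2,\qquad
|\rho(z)|\le e^2dE,\qquad
|f(z)|\le\Big(\frac{\lambda_1\|G\|}{rm}\Big)^{\ell}.
\]
Since $D$ contains every pole of $F$ except $0$,
\[
1=\Big|\frac1{2\pi i}\oint_{\partial D}F(z)\,dz\Big|
\le rd\cdot\frac{2}{\lambda_d}\cdot e^2dE\Big(\frac{\lambda_1\|G\|}{rm}\Big)^{\ell}
\le e^2E\Big(\frac{2d^2K\|G\|}{m}\Big)^{\ell},
\]
where we used $\gamma\le\lambda_d$. (If $S$ contains every index, then $D$ is empty and this is a contradiction, so in fact $m=0$.) Taking $\ell$-th roots and using $2e^2\le15$ finishes the proof.
\end{proof}

\subsection{Planting the solution}

We apply Proposition~\ref{prop:det} to a block in which a small multiple of the solution has been hidden. This block is used only in the analysis.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For each $G$, let $c_0(G),\dots,c_{T-1}(G)$ be as in Proposition~\ref{prop:det}. We can take $c_0(G)$ to be a Borel function of $G$: it is a right singular vector for the smallest singular value of $(I-\Pi)G$, where $\Pi$ is the orthogonal projector onto $\operatorname{range}[AG~\cdots~A^{T-1}G]$. Define
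\[
\mathcal B:=\Big\{(G,\omega)\in\F^{d\times\ell}\times\F^\ell:\ \|G\|\le\sqrt{3d\ell/\delta},\ \ |\omega^*c_0(G)|\ge\delta/3\Big\}.
\]
If $G$ and $\omega$ are independent Gaussians, each of the two conditions fails with probability at most $\delta/3$. For the first, apply Markov's inequality to $\|G\|_{\mathrm F}^2$. For the second, note that $\omega^*c_0(G)$ is a standard normal variable.

Now let $\omega\in\F^\ell$ be Gaussian and independent of $\Omega$, and set
\[
u:=\frac{A^{-1}b}{\|A^{-1}b\|},\qquad
\eta:=\frac{\delta}{3\sqrt\ell},\qquad
G:=\Omega+\eta\,u\,\omega^* .
\]
Translating a Gaussian matrix by $\Delta$ changes its law by at most $\|\Delta\|_{\mathrm F}$ in total variation. Conditioning on $\omega$, we find that $(G,\omega)$ is within total variation $\eta\EE\|\omega\|\le\delta/3$ of an independent Gaussian pair. Hence $(G,\omega)\in\mathcal B$ with probability at least $1-\delta$.

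Assume this event holds and write $c_j=c_j(G)$. Then
\[
\sum_{j=0}^{T-1}A^jGc_j
=\eta(\omega^*c_0)\,u+\Big[\sum_{j=0}^{T-1}A^j\Omega c_j+\eta\sum_{j=1}^{T-1}(\omega^*c_j)A^ju\Big].
\]
For $j\ge1$ the vector $A^ju$ is a multiple of $A^{j-1}b$, so the bracket lies in $\K_T(A,[b~\Omega])$. Therefore
\[
\dist\big(u,\K_T(A,[b~\Omega])\big)
\le\frac{15\,d^2K\sqrt{3d\ell/\delta}}{\eta\,\delta/3}\,E_{\ell T-1}(\Lambda')^{1/\ell}.
\]
Since $135\sqrt3\le240$, this is \eqref{eq:dist}. Passing to relative error in the $A$-norm costs at most $\sqrt\kappa\le\sqrt K$, and $\bcg_T(0)$ is optimal in that norm.
\end{proof}

\subsection{Explicit bound}

Any polynomial bound for CG now becomes a bound for block-CG. As an illustration, we use the polynomial of Axelsson and Lindskog \cite{AL} for $r_+$ large and $r_-$ small outliers.

\begin{corollary}\label{cor:outliers}
Let $r:=r_++r_-<\min\{d,\ell T\}$ and $\hat\kappa:=(1+1/d)\lambda_{r_++1}/\lambda_{d-r_-}$. With $K=d^2\kappa$ in the definition of $\Gamma_0$, we have with probability at least $1-\delta$ that
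\[
\err_T\le2\Gamma_0\,(2\kappa)^{r_-/\ell}\exp\left(-\frac{2\big(T-(r+1)/\ell\big)}{\sqrt{\hat\kappa}}\right).
\]
\end{corollary}

\begin{proof}
Use case (b) of Definition~\ref{def:sep}. Multiply the factors $1-z/\lambda_i'$ for the $r$ outliers by the Chebyshev residual polynomial of degree $n=\ell T-1-r$ for the interval $[\lambda_{d-r_-},(1+1/d)\lambda_{r_++1}]$. At the other points of $\Lambda'$, each factor for a large outlier has modulus at most $1$, and each factor for a small outlier at most $2\kappa$. Hence $E_{\ell T-1}(\Lambda')\le2(2\kappa)^{r_-}\exp(-2n/\sqrt{\hat\kappa})$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that a fast algorithm forces a good residual polynomial to exist. A \emph{Haar matrix} with a given spectrum is $UDU^*$, where $D$ is the diagonal matrix of eigenvalues and $U$ is a uniformly random unitary matrix.

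\begin{theorem}\label{thm:lower}
Let $H\in\C^{d\times d}$ be a Haar matrix with spectrum $\Lambda'$. Let $b_1,\dots,b_s$ be uniformly random unit vectors in $\C^d$, independent of each other and of $H$. Suppose a $Q$-query algorithm outputs $x_1,\dots,x_s$ such that $\max_i\|b_i-Hx_i\|\le\eps$ with probability $p>0$. Then
\[
E_{2(Q+s)}(\Lambda')\le\frac{(d\eps^2)^s}{p}.
\]
\end{theorem}

A preconditioner can be reused, so this limits two-stage methods as well.

\begin{proposition}\label{prop:solver}
Suppose a $(q,t)$-solver has accuracy $\eps$ on $\Lambda'$. If $\ell\ge2$ is even and $T\ge t+2+\lfloor2q/\ell\rfloor$, then
\[
E_{\ell T-1}(\Lambda')^{1/\ell}\le\sqrt{3dK}\,\eps .
\]
\end{proposition}

\begin{proof}
Let $s=\ell/2$, and take $H$ and $b_1,\dots,b_s$ as in Theorem~\ref{thm:lower}. Run the setup once. Then run the solve stage on each $b_i$ from the same setup record, with independent seeds. This makes $Q=q+st$ queries.

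Conditionally on $H$ and the setup record, the $s$ solves satisfy \eqref{eq:acc} independently, each with the same probability $Z$. Since $\EE Z\ge2/3$, Jensen's inequality shows that all succeed with probability $\EE Z^s\ge(2/3)^s$. Each success gives $\|b_i-Hx_i\|\le\sqrt{\kappa'}\eps$. By Theorem~\ref{thm:lower},
\[
E_{2q+\ell(t+1)}(\Lambda')\le\big(\tfrac32d\kappa'\eps^2\big)^s\le(3dK\eps^2)^{\ell/2}.
\]
The condition on $T$ gives $\ell T>2q+\ell(t+1)$, and the claim follows.
\end{proof}

\subsection{Acceptance probabilities are polynomials}

The key fact is that the behavior of an algorithm depends polynomially on the location of a \emph{deleted} eigenvalue.

\begin{lemma}\label{lem:poly}
Let $\xi_0,\dots,\xi_d$ be real, and let $H_j\in\C^{d\times d}$ be a Haar matrix with spectrum $(\xi_i)_{i\ne j}$. Consider a randomized $Q$-query algorithm with output in $[0,1]$, and let $p_j$ be its expected output on $H_j$. Then there is a real polynomial $\pi$ of degree at most $2Q$ with $\pi(\xi_j)=p_j$ for all $j$.
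\end{lemma}

\begin{proof}
Fix real numbers $a_0,\dots,a_d$ such that $\sum_ja_j\xi_j^n=0$ for $0\le n\le2Q$. By linear algebra, it suffices to prove $\sum_ja_jp_j=0$. By averaging over the seed, we may assume the algorithm is deterministic. We regard the Hermitian matrices as a real Euclidean space with inner product $\tr(XH)$.

\emph{Step 1: Fourier transforms agree at low rank.}
We use four standard facts about Schur polynomials $s_\nu$ \cite{Macdonald,IZ}. Here $s_\nu(M)$ means $s_\nu$ evaluated at the eigenvalues of $M$.
\begin{itemize}
\item $(\tr M)^n=\sum_{|\nu|=n}f^\nu s_\nu(M)$, where $f^\nu$ counts standard tableaux of shape $\nu$.
\item $\EE s_\nu(XUDU^*)=s_\nu(X)s_\nu(D)/s_\nu(I)$ if $\nu$ has at most $d$ rows.
\item $s_\nu(X)=0$ if $\nu$ has more rows than the rank of $X$.
\item If $\nu$ has $R$ rows, then $s_\nu=\det[h_{\nu_\alpha-\alpha+\beta}]_{\alpha,\beta=1}^R$, where the $h_m$ are the complete homogeneous symmetric polynomials and $h_m=0$ for $m<0$.
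\end{itemize}
The generating function $\sum_mh_mz^m=\prod_i(1-\xi_iz)^{-1}$ shows that
\[
h_m\big((\xi_i)_{i\ne j}\big)=h_m(\xi_0,\dots,\xi_d)-\xi_j\,h_{m-1}(\xi_0,\dots,\xi_d).
\]
So if $\nu$ has $R$ rows, then $s_\nu((\xi_i)_{i\ne j})$ is the value at $\xi_j$ of a polynomial of degree at most $R$ whose coefficients do not depend on $j$. By the first three facts, $\sum_ja_j\EE(\tr XH_j)^n=0$ for all $n$ whenever $X$ has rank at most $2Q$. Summing the exponential series,
\begin{equation}\label{eq:fourier}
\sum_ja_j\EE\exp\big(i\tr(XH_j)\big)=0
\qquad\text{for Hermitian $X$ of rank at most $2Q$.}
\end{equation}

\emph{Step 2: integrals over affine subspaces vanish.}
Let $W$ be an independent standard Gaussian vector in the space of Hermitian matrices. For $\tau>0$, let $g_j$ be the density of $H_j+\tau W$, and put $g:=\sum_ja_jg_j$. This is a Schwartz function. By \eqref{eq:fourier}, its Fourier transform vanishes on matrices of rank at most $2Q$.

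For a subspace $V\subseteq\C^d$ of dimension at most $Q$, let $N_V$ be the space of Hermitian matrices that annihilate $V$. A matrix in $N_V^\perp$ has zero compression to $V^\perp$, so its rank is at most $2Q$. The function $M\mapsto\int_{M+N_V}g$ on $N_V^\perp$ is continuous and integrable. Its Fourier transform is that of $g$ restricted to $N_V^\perp$, which is zero. Hence
\begin{equation}\label{eq:radon}
\int_{M+N_V}g=0\qquad\text{for every Hermitian }M.
\end{equation}

\emph{Step 3: adaptivity.}
Let $\varphi(H)$ be the output of the algorithm on $H$. The matrices consistent with a given sequence of $k$ responses form an affine space $M+N_V$, where $V$ is the span of the first $k$ queries. Call this a cell of level $k$. We claim that $\varphi g$ integrates to zero over every cell.

On a cell of level $Q$ the function $\varphi$ is constant, so the claim is \eqref{eq:radon}. On a cell of level $k<Q$, the next query is a fixed vector. The cell is therefore a disjoint union of parallel cells of level $k+1$, and the claim follows from Fubini's theorem by downward induction. At level $0$ it reads
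\begin{equation}\label{eq:smoothed}
\sum_ja_j\EE\varphi(H_j+\tau W)=0 .
\end{equation}

\emph{Step 4: removing the noise.}
If $\varphi$ is continuous, we let $\tau\to0$ in \eqref{eq:smoothed}. In general, the algorithm consists of Borel maps $\phi_1,\dots,\phi_{Q+1}$, where $\phi_k$ sends the first $k-1$ responses to the next query or, for $k=Q+1$, to the output. Let $m_k$ be the sum over $j$ of the laws of these $k-1$ responses on $H_j$.

Fix $\theta>0$. By the theorems of Lusin and Tietze, there are continuous maps $\psi_k$, with $\psi_{Q+1}$ taking values in $[0,1]$, such that $m_k\{\psi_k\ne\phi_k\}\le\theta$. They define a $Q$-query algorithm whose output is continuous in $H$, so the desired identity holds for it. On each $H_j$, the two algorithms have identical runs except with probability at most $(Q+1)\theta$. Therefore $|\sum_ja_jp_j|\le(Q+1)\theta\sum_j|a_j|$. Let $\theta\to0$.
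\end{proof}

\subsection{Inserting a zero eigenvalue}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider the following test. Draw $b_1,\dots,b_s$, run the algorithm, and compute the $s$ residuals with $s$ further queries. Output $1$ if all residuals have norm at most $\eps$, and $0$ otherwise. Apply Lemma~\ref{lem:poly} to this test with $\xi_0=0$ and $\xi_j=\lambda_j'$. We obtain a polynomial $\pi$ of degree at most $2(Q+s)$.

The matrix $H_0$ has spectrum $\Lambda'$, so $\pi(0)=p$. For $j\ge1$, the matrix $H_j$ is singular. Condition on $H_j$ and let $w$ be a unit null vector. Whatever the algorithm outputs,
\[
\|b_i-H_jx_i\|\ge|w^*(b_i-H_jx_i)|=|w^*b_i| .
\]
The variables $|w^*b_i|^2$ are independent with the $\mathrm{Beta}(1,d-1)$ distribution (equal to $1$ if $d=1$). Each is at most $\eps^2$ with probability at most $d\eps^2$. Hence $0\le\pi(\lambda_j')\le(d\eps^2)^s$ for all $j\ge1$, and $\pi/p$ is the required residual polynomial.
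\end{proof}

\section{The regularization path}\label{sec:path}

A single run of block-CG solves \eqref{eq:system} for all $\mu$. We show that this one run competes with all solvers at once, even if each has been designed for one value of $\mu$. Let $K_\mu:=(\lambda_1+\mu)/\gamma$, and note that $\Lambda'+\mu$ is a $\gamma$-separation of $\Lambda+\mu$.

\begin{theorem}\label{thm:path}
Fix $\ell,T\ge1$. With probability at least $1-\delta$,
\[
\Big\{\forall\mu\ge0:\ \err_T(\mu)\le240\,\ell\,d^6\delta^{-5/2}K_\mu^{3/2}\,E_{\ell T-1}(\Lambda'+\mu)^{1/\ell}\Big\}.
\]
If $\ell$ is even, then on the same event
\[
\err_T(\mu)\le420\,\ell\,d^{13/2}\delta^{-5/2}K_\mu^2\,\eps
\]
for every $\mu$ and $\eps$ such that some $(q,t)$-solver with $t+2+\lfloor2q/\ell\rfloor\le T$ has accuracy $\eps$ on $\Lambda'+\mu$.
\end{theorem}

\begin{proof}
Write $\K:=\K_T(A,[b~\Omega])$ and $u_\mu:=A_\mu^{-1}b/\|A_\mu^{-1}b\|$. Let $\beta(\mu)$ be the right side of \eqref{eq:dist} for the matrix $A_\mu$ and failure probability $\delta/d$.

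Enumerate the nonnegative rationals. For the first $n$ of them, consider the deterministic vectors $y_\mu:=u_\mu/(\beta(\mu)+1/n)$. Among these, choose a basis of their span with maximal volume. By Cramer's rule, each of the $n$ vectors is a combination of the basis with coefficients of modulus at most $1$.

The basis has at most $d$ members. By \eqref{eq:dist} and a union bound, with probability at least $1-\delta$ all of them are within distance $1$ of $\K$. In that case
\[
\dist(u_\mu,\K)\le d\,\big(\beta(\mu)+1/n\big)\qquad\text{for the first $n$ rationals }\mu .
\]
These last events decrease with $n$. So with probability at least $1-\delta$ we have $\dist(u_\mu,\K)\le d\beta(\mu)$ for all rational $\mu\ge0$. The left side is continuous in $\mu$. The right side is upper semicontinuous, being an infimum of continuous functions. The inequality therefore holds for all $\mu\ge0$.

Passing to the $A_\mu$-norm costs at most $\sqrt{K_\mu}$, which proves the first claim. The second follows from Proposition~\ref{prop:solver} applied to $\Lambda'+\mu$.
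\end{proof}

\section{Discussion and comparison with past work}\label{sec:past}

The closest work is \cite{CHLZ}, which introduced the viewpoint of implicit preconditioning. For the preconditioners it covers, its comparison is sharper than ours: it is deterministic, it has no factor $\Gamma$, and it has no factor of two in the burn-in. Theorem~\ref{thm:main} gives up these features in order to cover all matrix-free methods. An appendix of \cite{CHLZ} asks whether Nystr\"om preconditioning saves products at all. The case $\ell=2$ of Theorem~\ref{thm:main} answers this for every matrix-free preconditioner in exact arithmetic. For a single system, and up to the factor $\Gamma$ in the error, block-CG needs at most $3(q+t+2)$ products.

The convergence theory of block-CG begins with O'Leary \cite{OLeary}, whose bound removes roughly as many eigenvalues as the block has columns. Matrix polynomial descriptions appear in \cite{SG}, and a posteriori superlinear bounds in \cite{SST}. Small random blocks have mostly been analyzed for eigenvalue problems and low-rank approximation \cite{MMM,CEMMR,KS}, and the device of separating eigenvalues by a tiny perturbation is used in \cite{MMM}. The small-block bound of \cite{CHLZ} rests on \cite{CEMMR}, and its burn-in is $r/\ell$ times the logarithm of an inverse gap. Kressner and Shao \cite{KS} obtain a sharp gap exponent from moments of block Krylov determinants, with a prefactor exponential in the number of target eigenvalues. Our determinant is a different one, and it leads to a polynomial prefactor. Theorem~\ref{thm:upper} also makes estimates of $E_k$ for discrete spectra, such as those of \cite{AL,BK}, available for block-CG.

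Lower bounds for deterministic solvers are classical \cite{NY}. For randomized solvers, Braverman et al.\ \cite{BHSW} use Wishart matrices. Chewi et al.\ \cite{Chewi} simulate $Q$ adaptive queries by a block Krylov method with on the order of $Q^2$ products. This idea underlies the sharp worst-case bounds of Derezi\'nski, Epperly and Meyer \cite{DEM} and Shamir \cite{Shamir}, and the bounds for prescribed spectral sets in \cite{CEMMU}. These results choose the hard spectrum, and the simulation needs the dimension to be at least of order $Q^2$. Our comparison requires a bound for a prescribed list of eigenvalues in a prescribed dimension, together with the right dependence on the number of right-hand sides. Theorem~\ref{thm:lower} provides both.

Lemma~\ref{lem:poly} is in the spirit of the polynomial method of query complexity \cite{Beals}, and a notion of Fourier rank is used for quantum lower bounds in \cite{Augustino}. The character expansion in Step 1 is that of Itzykson and Zuber \cite{IZ}. The maximal volume arguments in Section~\ref{sec:path} and Appendix~\ref{app} are standard.

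\section{Outlook}

Up to the losses described above, the best way to precondition a matrix known only through its products is to run block-CG. A method that does substantially better on a given spectrum must use further structure, or must economize a resource that we have not counted, such as storage or precision.

Two questions are left open. First, we count the products of the solve stage one by one. This is also the number of passes for preconditioned CG, but we have not proved that block-CG is optimal in passes among methods that make many $b$-dependent products in each pass. Second, we do not know how to remove the doubling of eigenvalues for competitors that work only on real matrices. Step 1 of Lemma~\ref{lem:poly} relies on the Jacobi--Trudi identity, and we know of no substitute for the orthogonal group. We have also made no attempt to optimize $\Gamma$.

\appendix
\section{Omitted proofs}\label{app}

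\begin{proof}[Proof of Lemma~\ref{lem:fekete}]
If $k\ge d$, take all indices, and there is nothing to prove. If $k=0$, take $S=\emptyset$ and note that $E_0=1$.

Suppose $1\le k<d$. Choose $S$ of size $k$ to maximize $|\det[(\lambda_j')^n]_{j\in S,\,1\le n\le k}|$. This is nonzero because the $\lambda_j'$ are distinct and positive. For $j\in S$, let $L_j$ be the polynomial of degree at most $k$ that equals $1$ at $\lambda_j'$ and vanishes at $0$ and at the other $\lambda_i'$ with $i\in S$. By Cramer's rule and maximality, $|L_j(\lambda_i')|\le1$ for every $i$.

Let $p$ attain $E_k(\Lambda')$. The polynomial $p-\sum_{j\in S}p(\lambda_j')L_j$ has degree at most $k$, equals $1$ at $0$, and vanishes at $\lambda_j'$ for $j\in S$. It is therefore $\prod_{j\in S}(1-z/\lambda_j')$. Hence, for every $i$,
\begin{equation}\label{eq:fek}
\prod_{j\in S}\frac{|\lambda_i'-\lambda_j'|}{\lambda_j'}\le(k+1)E_k(\Lambda')\le d\,E_k(\Lambda').
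\end{equation}

Now let $i\notin S$, $j\in S$ and $|z-\lambda_i|\le\gamma/d$. Definition~\ref{def:sep} gives $|\lambda_i'-\lambda_j'|\ge\max\{\gamma,|\lambda_i-\lambda_j|\}$ and $\lambda_j'\le(1+1/d)\lambda_j$. Thus
\[
\frac{|z-\lambda_j|}{\lambda_j}\le\Big(1+\frac1d\Big)^2\,\frac{|\lambda_i'-\lambda_j'|}{\lambda_j'} .
\]
Multiply over $j\in S$ and use \eqref{eq:fek} together with $(1+1/d)^{2k}\le e^2$.
\end{proof}

\end{document}
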